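\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Cb}{\overline{\mathbb C}}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathcal B}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Rn}{\mathcal R_n}
\newcommand{\F}{\mathcal F}
\newcommand{\e}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}

\title{Bernstein-type inequalities in integral norms\\ on curves, arcs and real sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The asymptotically best constant is found in the $L^p$ Bernstein inequality,
$0<p<\infty$, for polynomials and rational functions on finite systems of smooth
Jordan curves and arcs. If the derivative is divided by the larger normal
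derivative of the associated Green's function, then the constant is 1 for
weights that behave like the equilibrium density. For arc length it can exceed 1,
even on a segment. For $p\ge1$ the inequality for the equilibrium measure holds
with no error term on every compact subset of the real line of positive capacity.
\end{abstract}

\tableofcontents

\section{Introduction}

Bernstein's inequality $\|T_n'\|\le n\|T_n\|$ for trigonometric polynomials
holds in every $L^p$ norm. This is due to Zygmund \cite{Zyg} for $p\ge1$ and to
Arestov \cite{Are} for $0<p<1$. For algebraic polynomials $P$ of degree at most
$n$ it gives
\begin{equation}\label{za}
\int_{-1}^1\bigl|\sqrt{1-x^2}\,P'(x)\bigr|^p\frac{dx}{\sqrt{1-x^2}}
\le n^p\int_{-1}^1|P(x)|^p\frac{dx}{\sqrt{1-x^2}}.
\end{equation}
When $p=2$, Guessab and Milovanovi\'c \cite{GM} found the best constant for all
Jacobi weights $w(x)=(1+x)^\alpha(1-x)^\beta$, $\alpha,\beta>-1$:
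\begin{equation}\label{gm}
\int_{-1}^1\bigl|\sqrt{1-x^2}\,P'(x)\bigr|^2w(x)\,dx
\le n(n+1+\alpha+\beta)\int_{-1}^1|P(x)|^2w(x)\,dx.
\end{equation}

In the supremum norm the sharp Bernstein factor is known on many other sets.
See \cite{Baran} and \cite{TotActa} for compact subsets of the line,
\cite{BE} and \cite{Luk} for rational functions on circles and on several
intervals, \cite{NT} for Jordan curves, and \cite{KN}, \cite{TotArc} for a
Jordan arc. Kalmykov, Nagy and Totik \cite{KNT} showed that for a rational
function on a smooth curve or arc the factor is, asymptotically, the larger of
the two normal derivatives of the sum of the Green's functions belonging to the
poles.

The corresponding problem in $L^p$ has remained largely open, see the last
section of the survey \cite{Survey}. Estimates with unspecified constants are
available in great generality (see for example \cite{And}, \cite{MT}), and for
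rational functions on the circle we refer to \cite{BZ}. The closest sharp result
we know of is that of Nagy and To\'okos \cite{NTo}: if $E$ consists of finitely
many real intervals, $\omega_E$ is its equilibrium density and $1\le p<\infty$,
then
\begin{equation}\label{nto}
\int_E\left|\frac{P'(x)}{n\pi\omega_E(x)}\right|^p\omega_E(x)\,dx
\le(1+o(1))\int_E|P(x)|^p\omega_E(x)\,dx .
\end{equation}

Here we solve the problem for finite systems of smooth curves and arcs, for all
$p>0$, and for rational functions as well as polynomials. We also show that the
$o(1)$ in (\ref{nto}) can be deleted, and that $E$ can then be any real compact
set of positive capacity. On the other hand, the natural $L^p$ extension of
(\ref{gm}) turns out to be false.

The Bernstein factor and the symmetrization at endpoints are taken from
\cite{KNT}. As in that paper, the two sides of the set are treated
separately, arcs are opened up, endpoints are turned into inner points by a
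square root, and the problem is thereby moved to a model on the circle or on the
line. In the supremum norm it is enough to do this at a single point. For
integral norms it must be done at all points at once, and the local estimates
must be added without loss.

For the potential theory that we use see \cite{Ran} or \cite{ST}.

\section{Results}

Let $K$ be the union of finitely many disjoint Jordan curves and Jordan arcs. We
assume that they are $C^{1+\delta}$ smooth for some $0<\delta<1$, that is, their
arc length parametrizations have H\"older $\delta$ derivatives. Arc length is
denoted by $ds$, and the two normals by ${\bf n}_\pm$. For
$a\in\Cb\setminus K$ let $g(z,a)$ be the Green's function of the component of
$\Cb\setminus K$ that contains $a$, defined to be 0 outside that component.

Given points $a_1,\dots,a_n\in\Cb\setminus K$, not necessarily different, let
$\Rn$ be the space of rational functions whose poles, counted with multiplicity,
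are among these points. Set
\begin{equation}\label{defN}
G(z)=\sum_{j=1}^ng(z,a_j),\qquad
N(z)=\max\left(\frac{\partial G(z)}{\partial{\bf n}_+},
\frac{\partial G(z)}{\partial{\bf n}_-}\right).
\end{equation}
Thus, $N$ is the Bernstein factor of \cite{KNT}.

In the asymptotic results the $a_j$ may depend on $n$ in any way, subject to two
conditions.
\begin{itemize}
\item[(a)] They lie in a fixed closed set $Z\subset\Cb\setminus K$.
\item[(b)] Each component of $K$ is on the boundary of a component of
$\Cb\setminus K$ that contains at least $c_0n$ of them, where $c_0>0$ is fixed.
\end{itemize}
Condition (b) only ensures that $N$ is at least of order $n$ everywhere. It is
automatic for a single curve and for any system of arcs. The weights will be of
the form
\begin{equation}\label{defw}
w(z)=h(z)\prod_A|z-A|^{\alpha_A},\qquad\alpha_A>-1,
\end{equation}
where $h$ is positive and continuous on $K$, and $A$ runs through the endpoints
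of the arcs in $K$.

\begin{thm}\label{thmain}
Assume {\rm(a)} and {\rm(b)}, let $0<p<\infty$, and let $w$ be as in
{\rm(\ref{defw})}. If $\alpha_A=-1/2$ for all $A$, or if $p=2$, then
\begin{equation}\label{main}
\int_K\left|\frac{R'}{N}\right|^pw\,ds\le(1+o(1))\int_K|R|^pw\,ds,
\qquad R\in\Rn,
\end{equation}
where $o(1)$ is independent of $R$ and tends to $0$ as $n\to\infty$. There are
non-zero $R\in\Rn$, $n=1,2,\dots$, for which the ratio of the two integrals
tends to $1$.
\end{thm}

If $K$ consists of curves only, then every positive continuous weight is
allowed. Let us record the case of polynomials, writing
$d\mu_K=\omega_K\,ds$ for the equilibrium measure.

\begin{cor}\label{corpol}
Suppose that no component of $K$ is enclosed by another one, and let
$M=\max_\pm\partial g(\cdot,\infty)/\partial{\bf n}_\pm$. For $0<p<\infty$ and
for polynomials of degree at most $n$ we have the asymptotically sharp estimate
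\begin{equation}\label{pol}
\int\left|\frac{P'}{nM}\right|^pd\mu_K\le(1+o(1))\int|P|^pd\mu_K.
\end{equation}
If, in addition, $K$ consists of curves only, then
\begin{equation}\label{polcurve}
\sup_{\deg P\le n}\frac{\|P'\|_{L^p(ds)}}{\|P\|_{L^p(ds)}}
=(1+o(1))\,2\pi n\max_K\omega_K.
\end{equation}
\end{cor}

On the real line $M=\pi\omega_K$, so (\ref{pol}) contains (\ref{nto}) and extends
it to $0<p<1$.

For other exponents $\alpha_A$ the endpoints make a contribution of their own.
Let $\Sc_\sigma$ be the set of entire functions of exponential type at most
$\sigma$ that decrease on $\R$ faster than any power. For $\gamma>-1$ put
\[
\|f\|_{p,\gamma}^p=\int_\R|f(x)|^p|x|^\gamma dx,\qquad
\B(p,\gamma)=\sup\left\{\frac{\|f'\|_{p,\gamma}}{\|f\|_{p,\gamma}}:\
0\ne f\in\Sc_1,\ f\text{ even}\right\}.
\]

\begin{thm}\label{thlimit}
Assume {\rm(a)} and {\rm(b)}. For all $0<p<\infty$ and all weights
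{\rm(\ref{defw})}
\begin{equation}\label{limit}
\lim_{n\to\infty}\ \sup_{R\in\Rn}
\frac{\|R'/N\|_{L^p(w\,ds)}}{\|R\|_{L^p(w\,ds)}}
=\max\Bigl(1,\ \max_A\B(p,2\alpha_A+1)\Bigr),
\end{equation}
where the right-hand side is $1$ if there are no endpoints.
\end{thm}

So the limit depends neither on the shape of $K$ nor on the poles. We have no
closed formula for $\B(p,\gamma)$ in general, but the following holds.

\begin{thm}\label{thB}
The constants $\B(p,\gamma)$ are finite, $\B(p,0)\le1$ for all $p>0$, and
$\B(2,\gamma)\le1$ for all $\gamma>-1$. However, if $\gamma>0$, then
$\B(p,\gamma)>1$ for all sufficiently large $p$.
\end{thm}

For example, for Lebesgue measure on $[-1,1]$ the limit
\[
\lim_{n\to\infty}\ \sup_{\deg P\le n}
\frac{\|\sqrt{1-x^2}\,P'\|_{L^p[-1,1]}}{n\|P\|_{L^p[-1,1]}}
\]
is 1 for $p=2$ and for $p=\infty$, but it is larger than 1 for all large finite
$p$.

Next, we turn to sets lying on a line or on a circle. For them there is an
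inequality with no error term, and conditions (a) and (b) are not needed.

\begin{thm}\label{thexact}
Let $K$ be a circle, or a finite union of disjoint non-degenerate compact arcs of
a circle or of a line. Let $n\ge1$, and let $a_1,\dots,a_n\in\Cb\setminus K$ be
arbitrary. If $\Phi\ge0$ is convex and non-decreasing on $[0,\infty)$, then
\begin{equation}\label{exact}
\int_K\Phi\left(\frac{|R'|}{N}\right)N\,ds\le\int_K\Phi(|R|)\,N\,ds,
\qquad R\in\Rn.
\end{equation}
\end{thm}

\begin{cor}\label{correal}
Let $E\subset\R$ be any compact set of positive capacity, and let $\omega_E$ be
the density of the absolutely continuous part of $\mu_E$. For $1\le p<\infty$ and
for every polynomial $P$ of degree at most $n$
\begin{equation}\label{real}
\int_E\left|\frac{P'(x)}{n\pi\omega_E(x)}\right|^p\omega_E(x)\,dx
\le\int|P|^pd\mu_E.
\end{equation}
\end{cor}

The proof will show that $\omega_E>0$ almost everywhere on $E$. For $E=[-1,1]$ we
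get back (\ref{za}) with $p\ge1$. By Corollary \ref{corpol} the constant 1 in
(\ref{real}) cannot be lowered for any finite union of intervals.

Convexity matters in Theorem \ref{thexact}: the inequality fails for
$\Phi(t)=t^p$ if $1/2<p<1$. Indeed, on the unit circle take the points
$0,\infty,1-\e,1/(1-\e)$ and $R(e^{i\theta})=\sin\theta$. Then $N=1+Q$, where
\[
Q(\theta)=\frac{1-(1-\e)^2}{|e^{i\theta}-1+\e|^2}
\asymp\frac{\e}{\e^2+\theta^2},\qquad|\theta|\le\pi.
\]
The left side of (\ref{exact}) exceeds $\int|\cos\theta|^pd\theta$ by at least
$c\sqrt\e$ (consider $|\theta|\le\sqrt\e$), while the right side exceeds the same
number only by $O(\e^p)$. We do not know if (\ref{real}) is true for $0<p<1$.

The proofs are arranged in the following way.
\begin{itemize}
\item In Section \ref{secprel} we open up the arcs, introduce coordinates in
which endpoints look like inner points, and estimate $R$ on the two sides of $K$
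by a maximal function.
\item In Section \ref{secupper} this is used to transfer a model inequality from
the real line to short pieces of $K$. Integrating over the pieces gives the upper
estimate in (\ref{limit}).
\item In Section \ref{secexact} a system of intervals is opened up globally, by
the universal covering map. Theorem \ref{thexact} then comes from an
interpolation formula on the unit circle.
\item Section \ref{secsharp} contains the lower estimate in (\ref{limit}) and the
proof of Theorem \ref{thB}. Theorem \ref{thmain} and Corollary \ref{corpol} are
derived at its end.
\end{itemize}

\section{Preliminaries}\label{secprel}

Except in Section \ref{secexact}, we assume (a) and (b) and take $n$ large. The
positive constants $c,C$ may change from line to line. They do not depend on $n$,
on $R$ or on the point of $K$ under consideration. We shall often use that for
every $\eta>0$
\begin{equation}\label{tri}
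|a+b|^p\le(1+\eta)|a|^p+C_\eta|b|^p .
\end{equation}

\subsection{The model inequality}

By the Phragm\'en--Lindel\"of principle and Cauchy's formula, a function
$f\in\Sc_\sigma$ satisfies for every $k$
\begin{equation}\label{pw}
|f(\xi)|+|f'(\xi)|\le C_{k,f}(1+|\xi|)^{-k}e^{\sigma|\im\xi|}.
\end{equation}
We consider two cases in parallel:
\begin{itemize}
\item[(I)] $\gamma=0$, $B=1$, and $f$ is arbitrary;
\item[(II)] $\gamma>-1$, $B=\B(p,\gamma)$ is finite, and $f$ is even.
\end{itemize}
In both cases
\begin{equation}\label{model}
\|f'\|_{p,\gamma}\le\sigma B\|f\|_{p,\gamma},\qquad f\in\Sc_\sigma.
\end{equation}
In case (II) this is the definition of $B$ after a dilation. In case (I) it is
Bernstein's inequality in $L^p(\R)$, which is classical for $p\ge1$ and was proved
for $0<p<1$ by Rahman and Schmeisser \cite{RS}.

Fix an even $C^\infty$ function $0\le\psi\le1$ that equals 1 on $[-1/2,1/2]$ and
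vanishes outside $(-1,1)$.

\begin{prop}\label{propmodel}
In either case, given $\e,m,C_0>0$, there is an $L_0$ such that if $L\ge L_0$ and
$f$ is an entire function with
\begin{equation}\label{growth}
|f(\xi)|\le C_0(1+|\xi|)^me^{|\im\xi|},
\end{equation}
then
\[
\int_{-L}^L\psi(x/L)^p|f'(x)|^p|x|^\gamma dx\le
\int_{-L}^L\bigl(B^p\psi(x/L)^p+\e\bigr)|f(x)|^p|x|^\gamma dx+\e.
\]
\end{prop}

\begin{proof}
Let $\psi_L$ be the function with Fourier transform
$\widehat\psi(t)\psi(t/\sqrt L)$. It is even, it belongs to $\Sc_{\sqrt L}$, and
since $\widehat\psi$ is a Schwartz function, for every $k$
\[
|\psi_L(x)-\psi(x)|+|\psi_L'(x)-\psi'(x)|\le C_kL^{-k}(1+|x|)^{-k},
\qquad x\in\R.
\]
Then $F(x)=f(x)\psi_L(x/L)$ is in $\Sc_{1+1/\sqrt L}$, and on $\R$
\[
F=f\psi(\cdot/L)+e_0,\qquad F'=f'\psi(\cdot/L)+L^{-1}f\psi'(\cdot/L)+e_1,
\]
where $|e_j(x)|\le C_kL^{-k}(1+|x|)^m(1+|x|/L)^{-k}$. Here we used that $f'$ also
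satisfies (\ref{growth}), with a larger constant. Hence
$\|e_j\|_{p,\gamma}\to0$ uniformly in $f$ as $L\to\infty$. Applying (\ref{model})
to $F$ and using (\ref{tri}), we find that $\|f'\psi(\cdot/L)\|_{p,\gamma}^p$ is
at most
\[
(1+\eta)^2(1+L^{-1/2})^pB^p\|f\psi(\cdot/L)\|_{p,\gamma}^p
+C_\eta\left(L^{-p}\int_{-L}^L|f|^p|x|^\gamma dx+o(1)\right).
\]
Choose first $\eta$ small and then $L$ large.
\end{proof}

\subsection{Opening up the arcs}

To each component of $K$ we assign a copy of $\R/2\pi\mathbb Z$, and we denote by
$X$ the disjoint union of these circles. Let $d$ be the usual distance on each
circle, and let $d=\pi$ for points on different circles.

If the component is a curve of length $\ell$, let $z(\theta)$ run around it with
speed $\ell/2\pi$. If it is an arc of length $\ell$, let $z(\theta)$ be the point
at arc length $\ell\sin^2(\theta/2)$ from one of its endpoints. An arc is thus
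traversed twice. The parameters $0$ and $\pi$ of its endpoints will be called
\emph{folds}.

Put $v(\theta)=w(z(\theta))|z'(\theta)|$ for curves, let $v$ be half of this for
arcs, and set $d\lambda=v\,d\theta$. By (\ref{defw})
\begin{equation}\label{defv}
v(\theta)=v_0(\theta)\prod_Ad(\theta,\theta_A)^{\gamma_A},\qquad
\gamma_A=2\alpha_A+1>-1,
\end{equation}
where $\theta_A$ is the fold belonging to $A$, and $v_0$ is positive and
continuous on $X$. With
\[
r(\theta)=R(z(\theta)),\qquad\nu(\theta)=N(z(\theta))|z'(\theta)|
\]
the two integrals in (\ref{main}) become $\int_X|r'/\nu|^pd\lambda$ and
$\int_X|r|^pd\lambda$.

Let $\lambda_n(\theta)=\lambda([\theta-1/n,\theta+1/n])$. This is comparable to
$n^{-1}\prod_A(d(\theta,\theta_A)+1/n)^{\gamma_A}$, and so is
$\lambda([\theta-c/n,\theta+c/n])$ for any fixed $c>0$. Therefore
\begin{equation}\label{doubling}
\lambda_n(\theta)\le C(1+nd(\theta,\theta'))^\kappa\lambda_n(\theta'),
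\qquad\kappa=\sum_A|\gamma_A|.
\end{equation}

\subsection{Local coordinates and Green's functions}

Near a point $\theta_*\in X$ that is not a fold we use the coordinate $u=z$, and
we write $u(\theta)=z(\theta)$. Near a fold $\theta_*=\theta_A$ we use the
symmetrization $z=A+u^2$ of \cite{TotArc} and \cite{KNT}. Let $\zeta(s)$ be the
arc length parametrization starting from $A$. The function
$\zeta_1(s)=(\zeta(s)-A)/s=\int_0^1\zeta'(sy)dy$ is H\"older $\delta$, and
$|\zeta_1(0)|=1$. Close to $u=0$ the preimage of $K$ is the arc
\[
u=t\sqrt{\zeta_1(t^2)},\qquad\text{for which}\qquad
\frac{du}{dt}=\frac{\zeta'(t^2)}{\sqrt{\zeta_1(t^2)}}.
\]
We define $u(\theta)$ by putting $t=\sqrt\ell\sin((\theta-\theta_A)/2)$.

In both cases $u(\theta)$ is $C^{1+\delta}$ near $\theta_*$ and $u'\ne0$. Take a
disk $D$ about $u(\theta_*)$ so small that its image in the $z$-plane stays away
from $Z$, and the preimage of $K$ in $D$ is a nearly straight cross-cut with the
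bi-Lipschitz parametrization $u(\theta)$. The cut divides $D$ into a left part
$D_+$ and a right part $D_-$. By compactness, finitely many such charts can be
chosen so that every $\theta_0\in X$ has one in which $u(\theta_0)\in\frac14D$
(the concentric disk with a quarter of the radius). For a fold we use its own
chart.

We regard $G$ also as a function of $u$. It is harmonic in $D_\pm$, it vanishes
on the cut, and $0\le G\le Cn$ by (a).

\begin{prop}\label{propgreen}
In $D_\pm\cap\frac12D$ the gradient of $G/n$ is bounded and H\"older $\delta$,
uniformly in $n$. The function $\nu$ extends continuously to the folds, $\nu/n$
is uniformly H\"older $\delta$ on $X$, and
\begin{equation}\label{nu}
c_1n\le\nu\le C_1n
\end{equation}
with some $c_1,C_1>0$.
\end{prop}

\begin{proof}
Choose a $C^{1+\delta}$ Jordan domain lying between $D_\pm\cap\frac34D$ and
$D_\pm$, and map it conformally onto the unit disk. By the Kellogg--Warschawski
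theorem \cite[Theorems 3.5, 3.6]{Pom} the map and its inverse have H\"older
$\delta$ derivatives up to the boundary. The transplanted $G/n$ is bounded and
harmonic, and it extends by reflection across the image of the cut. Interior
estimates for its first and second derivatives give the first claim.

By the chain rule, $\nu(\theta)$ is $|u'(\theta)|$ times the larger of the two
normal derivatives of $G$ in the $u$-plane. So only the lower bound in (\ref{nu})
remains. By (b), on one of the two sides the transplanted function is at least
$cn$ at the center of the unit disk. By Harnack's inequality its normal
derivative on the image of the cut is at least half of that value.
\end{proof}

For $\theta_0\in X$ we introduce the scaled variables $\xi\in\mathbb C$ and
$x\in\R$ by
\begin{equation}\label{scale}
u=u(\theta_0)+\frac{u'(\theta_0)}{\nu(\theta_0)}\,\xi,\qquad
\theta=\theta_0+\frac{x}{\nu(\theta_0)}.
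\end{equation}
Let $\xi(x)$ correspond to the point $u(\theta)$. For $|x|\le cn$ we have
\begin{equation}\label{flat}
\xi(x)=x+O(n^{-\delta}|x|^{1+\delta}),
\end{equation}
and both $\xi'(x)$ and $\nu(\theta)/\nu(\theta_0)$ are
$1+O(n^{-\delta}|x|^\delta)$. Hence, if $f(\xi)$ denotes $R$ as a function of
$\xi$, then
\begin{equation}\label{rf}
r(\theta)=f(\xi(x)),\qquad
\frac{r'(\theta)}{\nu(\theta)}=f'(\xi(x))\bigl(1+O(n^{-\delta}|x|^\delta)\bigr).
\end{equation}
Expand $G$ at $u(\theta_0)$ on each side separately. By Proposition
\ref{propgreen} and (\ref{flat}), for $|\xi|\le cn$
\begin{equation}\label{Gexp}
G=b_+(\im\xi)^++b_-(\im\xi)^-+O(n^{-\delta}|\xi|^{1+\delta}),
\end{equation}
where $y^\pm=\max(\pm y,0)$, $b_\pm\ge0$ and $\max(b_+,b_-)=1$. If $\theta_0$ is
a fold, then $f$ and $G$ are even functions of $\xi$, and so $b_+=b_-=1$.

\subsection{A maximal function and a rough inequality}

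Fix an integer $m$ with $mp\ge\kappa+2$, and consider the Peetre-type maximal
function (cf. \cite{Pee})
\[
S(\theta_0)=\max_{\theta\in X}\frac{|r(\theta)|}{(1+nd(\theta,\theta_0))^m}.
\]

\begin{prop}\label{propsides}
For $R\in\Rn$ and $\theta_0\in X$ we have, in the variable {\rm(\ref{scale})},
\begin{equation}\label{sides}
|f(\xi)|\le C_0S(\theta_0)(1+|\xi|)^me^{G},\qquad|\xi|\le cn.
\end{equation}
\end{prop}

\begin{proof}
By (\ref{flat}) the disk $|\xi+i|\le1/2$ lies in $D_-$ for large $n$. Hence
$|\xi+i|\ge c(1+|\xi|)$ on $\overline{D_+}$, and
\[
U=\log|f|-G-m\log|\xi+i|
\]
is subharmonic in $D_+$. On the cut $G=0$ and $nd(\theta,\theta_0)\le C|\xi|$, so
$e^U\le CS(\theta_0)$ there. On $\partial D$ we have $|\xi|\ge cn$, while the
maximum principle in the components of $\Cb\setminus K$ gives
\[
|R|e^{-G}\le\max_K|R|\le Cn^mS(\theta_0).
\]
Thus $e^U\le CS(\theta_0)$ on the whole boundary of $D_+$, and therefore in
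$D_+$. In $D_-$ use $\xi-i$ instead of $\xi+i$.
\end{proof}

From (\ref{rf})--(\ref{sides}) and Cauchy's formula we get
\begin{equation}\label{der}
|r'(\theta)|\le CnS(\theta_0)\qquad\text{if }d(\theta,\theta_0)\le1/n.
\end{equation}

\begin{prop}\label{propmax}
For $R\in\Rn$ each of the quantities
\[
\max_{\theta_0\in X}S(\theta_0)^p\lambda_n(\theta_0),\qquad\int_XS^pd\lambda,
\qquad\int_X|r'/\nu|^pd\lambda
\]
is at most $C\int_X|r|^pd\lambda$.
\end{prop}

\begin{proof}
Let the maximum defining $S(\theta_0)$ be attained at $\theta_1$. For all
$\theta$
\[
|r(\theta)|\le S(\theta_0)(1+nd(\theta,\theta_0))^m
\le|r(\theta_1)|(1+nd(\theta,\theta_1))^m,
\]
so $S(\theta_1)=|r(\theta_1)|$. Then (\ref{der}) shows that
$|r|\ge|r(\theta_1)|/2$ within distance $c/n$ of $\theta_1$. Together with
(\ref{doubling}) this yields
\begin{align*}
S(\theta_0)^p\lambda_n(\theta_0)
&\le C|r(\theta_1)|^p(1+nd(\theta_1,\theta_0))^{\kappa-mp}\lambda_n(\theta_1)\\
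&\le C\int_X\frac{|r(\theta)|^p}{(1+nd(\theta,\theta_0))^2}\,d\lambda(\theta),
\end{align*}
which gives the first bound. For the second one integrate against
$d\lambda(\theta_0)/\lambda_n(\theta_0)$, and note that this measure has mass at
most 1 on every interval of length $1/n$. The third bound follows from the second
by (\ref{nu}) and (\ref{der}).
\end{proof}

\section{The Bernstein-type inequality on curves and arcs}\label{secupper}

Let $B_*$ be the right-hand side of (\ref{limit}). We prove here that the upper
limit of the suprema in (\ref{limit}) is at most $B_*$, and for this we may assume
$B_*<\infty$. The first step is a local estimate. It is obtained by passing to
entire functions, a device that goes back to Bernstein (for its use with integral
norms see \cite{Gan} and \cite{LL}).

\begin{lem}\label{lemlocal}
Let $\e>0$. For every sufficiently large $L$ there is an $n_L$ such that for
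$n\ge n_L$ and $R\in\Rn$
\begin{equation}\label{local}
\int_J\psi_0^p\left|\frac{r'}{\nu}\right|^p|\theta-\theta_0|^\gamma d\theta
\le\int_J(B^p\psi_0^p+\e)|r|^p|\theta-\theta_0|^\gamma d\theta
+\frac{\e S(\theta_0)^p}{n^{1+\gamma}},
\end{equation}
where $J=[\theta_0-L/n,\theta_0+L/n]$ and
$\psi_0(\theta)=\psi(n(\theta-\theta_0)/L)$. This holds
\begin{itemize}
\item[\rm(I)] for all $\theta_0\in X$ with $\gamma=0$, $B=1$;
\item[\rm(II)] for $\theta_0=\theta_A$ with $\gamma=\gamma_A$,
$B=\B(p,\gamma_A)$.
\end{itemize}
\end{lem}

\begin{proof}
Take $L_0$ from Proposition \ref{propmodel} for the $m$ and $C_0$ in
(\ref{sides}) and for $\e'=\frac\e2\min(1,c_1^{1+\gamma})$. Let $L\ge L_0/c_1$,
and suppose that (\ref{local}) fails for infinitely many $n$, with some $R$ and
$\theta_0$ depending on $n$. Normalize so that $S(\theta_0)=1$.

By (\ref{Gexp}) and (\ref{sides}), along a subsequence the corresponding
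functions of $\xi$ converge locally uniformly to an entire function $f$ that
satisfies (\ref{growth}). In case (II) this $f$ is even. We may also assume that
$L\nu(\theta_0)/n\to L'$, where $L_0\le L'<\infty$ by (\ref{nu}). Multiply the
reverse of (\ref{local}) by $\nu(\theta_0)^{1+\gamma}$, change to the variable
$x$, and pass to the limit using (\ref{flat}) and (\ref{rf}). The result is
\[
\int_{-L'}^{L'}\psi(x/L')^p|f'|^p|x|^\gamma dx\ge
\int_{-L'}^{L'}\bigl(B^p\psi(x/L')^p+\e\bigr)|f|^p|x|^\gamma dx
+\e c_1^{1+\gamma},
\]
which contradicts Proposition \ref{propmodel}.
\end{proof}

Now we add up the local estimates. Let $I=\int_X|r|^pd\lambda$. Fix $0<\e<1$, an
$L$ as in the lemma, and then an $L_1$ much larger than $L$. The constants $C$
below do not depend on $\e$, $L$ or $L_1$. Put
\[
\chi(\theta)=\sum_A\psi\bigl(nd(\theta,\theta_A)/L_1\bigr)^p.
\]
For large $n$ the terms have disjoint supports, so $0\le\chi\le1$.

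On the support of the term belonging to $A$ we have
$v=(c_A+o(1))|\theta-\theta_A|^{\gamma_A}$ with some $c_A>0$. Furthermore,
$n^{-1-\gamma_A}\le C\lambda_n(\theta_A)$. So case (II) of the lemma (with $L_1$
in place of $L$) and Proposition \ref{propmax} give for large $n$
\begin{equation}\label{ends}
\int_X\chi|r'/\nu|^pd\lambda\le B_*^p\int_X\chi|r|^pd\lambda+C\e I.
\end{equation}

Let $V=(1-\chi)v$. If $L_1/L$ and $n$ are large enough, then
\begin{equation}\label{slow}
|V(\theta_0)-V(\theta)|\le\e v(\theta)\qquad
\text{whenever }d(\theta,\theta_0)\le L/n.
\end{equation}
Indeed, if $\theta$ is within $(L_1/2-L)/n$ of a fold, then both values of $V$
are 0. Otherwise $v(\theta_0)/v(\theta)$ is close to 1 by (\ref{defv}), and
$\chi(\theta_0)-\chi(\theta)$ is small by the uniform continuity of $\psi^p$.

Multiply case (I) of (\ref{local}) by $nV(\theta_0)/(L\int\psi^p)$ and integrate
with respect to $\theta_0$ over $X$. Fubini's theorem and (\ref{slow}) give
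\[
\int_X|r'/\nu|^p(V-\e v)\,d\theta
\le\int_X|r|^p(V+C\e v)\,d\theta+C\e\int_XS^pd\lambda.
\]
By Proposition \ref{propmax} this implies
\begin{equation}\label{bulk}
\int_X(1-\chi)|r'/\nu|^pd\lambda\le\int_X(1-\chi)|r|^pd\lambda+C\e I.
\end{equation}
The sum of (\ref{ends}) and (\ref{bulk}) shows that
$\int_X|r'/\nu|^pd\lambda\le(B_*^p+C\e)I$ for all large $n$ and all $R\in\Rn$.
Since $\e$ was arbitrary, the upper estimate follows. \qed

\section{The inequality on subsets of a line or a circle}\label{secexact}

\subsection{An interpolation formula}

Let $\T$ be the unit circle, and let $T_0\subset\T$ be an open set of full
measure. Let $\Theta$ be a non-constant Blaschke product whose zeros do not
accumulate at any point of $T_0$. The functions in
$K_\Theta=H^2\ominus\Theta H^2$ are analytic across $T_0$, and the value at
$\zeta\in T_0$ is reproduced by the kernel
\[
k_\zeta(z)=\frac{1-\overline{\Theta(\zeta)}\Theta(z)}{1-\bar\zeta z},\qquad
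\|k_\zeta\|^2=|\Theta'(\zeta)|.
\]
For $\alpha\in\T$ let $\sigma_\alpha$ be the measure with Poisson integral
$(1-|\Theta|^2)/|\alpha-\Theta|^2$. On $T_0$ it consists of atoms at the points
where $\Theta=\alpha$. We need two known facts, see \cite{Clark} and
\cite[Chapter 9]{CMR}. By Aleksandrov's theorem the average of the
$\sigma_\alpha$ is normalized Lebesgue measure, so
$\sigma_\alpha(\T\setminus T_0)=0$ for almost all $\alpha$. By Clark's theorem,
if $\sigma_\alpha$ is purely atomic, then the kernels at its atoms form an
orthogonal basis of $K_\Theta$. Since $\Theta'\ne0$ on $T_0$, it follows that for
almost all $\zeta\in T_0$ the kernels $k_\eta$ with
\[
\eta\in Y(\zeta):=\{\eta\in T_0:\ \Theta(\eta)=-\Theta(\zeta)\}
\]
form an orthogonal basis. Put
\[
W(\zeta,\eta)=\frac{4}{|\zeta-\eta|^2|\Theta'(\zeta)||\Theta'(\eta)|}.
\]

The next statement rests on a version of M.~Riesz's interpolation formula. For
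finite Blaschke products such formulas are known, see \cite{LMR}.

\begin{prop}\label{propriesz}
Let $\Theta=\Theta_1\Theta_2$ with Blaschke products $\Theta_1,\Theta_2$. Let $f$
be analytic in a neighborhood of $T_0$, and assume that $f\Theta_1$ and
$\bar f\Theta_2$ are boundary values of bounded analytic functions in the unit
disk. Then for almost all $\zeta\in T_0$ we have
$\sum_{\eta\in Y(\zeta)}W(\zeta,\eta)=1$ and
\begin{equation}\label{riesz}
|f'(\zeta)|\le
\frac{\bigl||\Theta_1'(\zeta)|-|\Theta_2'(\zeta)|\bigr|}{2}|f(\zeta)|
+\frac{|\Theta'(\zeta)|}{2}\sum_{\eta\in Y(\zeta)}W(\zeta,\eta)|f(\eta)|.
\end{equation}
\end{prop}

\begin{proof}
For $\eta\in Y(\zeta)$ we have $k_\eta(\zeta)=2\eta/(\eta-\zeta)$, so the first
claim is Parseval's identity for $k_\zeta$.

Let $F=f\Theta_1$ and $F_1(z)=(F(z)-F(\zeta))/(z-\zeta)$. Then $F_1\in H^\infty$,
and on $\T$
\[
\Theta\,\bar z\,\overline{F_1}
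=\frac{\bar f\Theta_2-\overline{F(\zeta)}\,\Theta}{1-\bar\zeta z}.
\]
The numerator is in $H^\infty$, is analytic at $\zeta$ and vanishes there. So the
right-hand side is in $H^\infty$, and hence $F_1\in K_\Theta$. Expand $F_1$ in
the basis $\{k_\eta\}$ and evaluate at $\zeta$. Since
$\zeta\eta/(\eta-\zeta)^2=-|\eta-\zeta|^{-2}$, we obtain
\[
\zeta F'(\zeta)=\sum_{\eta\in Y(\zeta)}
\frac{2\zeta\eta\,(F(\eta)-F(\zeta))}{(\eta-\zeta)^2|\Theta'(\eta)|}
=\frac{|\Theta'(\zeta)|}{2}
\Bigl(F(\zeta)-\sum_{\eta\in Y(\zeta)}W(\zeta,\eta)F(\eta)\Bigr).
\]
On $T_0$ we have $\zeta\Theta_j'/\Theta_j=|\Theta_j'|$. Therefore
$|\Theta'|=|\Theta_1'|+|\Theta_2'|$ and
$\zeta F'=\zeta f'\Theta_1+|\Theta_1'|F$, and (\ref{riesz}) follows.
\end{proof}

Let $N^*=\max(|\Theta_1'|,|\Theta_2'|)$. The coefficients on the right of
(\ref{riesz}) add up to $N^*(\zeta)$. So, by Jensen's inequality, at almost every
$\zeta$
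\begin{equation}\label{jensen}
N^*\Phi\left(\frac{|f'|}{N^*}\right)\le
\left(N^*-\frac{|\Theta'|}{2}\right)\Phi(|f|)
+\frac{|\Theta'|}{2}\sum_{\eta\in Y(\zeta)}W(\zeta,\eta)\Phi(|f(\eta)|).
\end{equation}

\subsection{Proof of Theorem \ref{thexact}}

Both $|R'|/N$ and $N\,ds$ are invariant under M\"obius transformations. Leaving
the full circle to the end, we may therefore assume that $K$ consists of finitely
many real intervals.

Let $\Pi$ be the universal covering map from the unit disk onto $\Cb\setminus K$,
and let $\mathcal G$ be its group of deck transformations. We use the following
standard facts, see for example \cite{CSZ}. The complement $T_0\subset\T$ of the
limit set of $\mathcal G$ is open and of full measure. The map $\Pi$ is analytic
across $T_0$ and takes it onto $K$. There is a finite union of arcs
$\F\subset T_0$ whose images under $\mathcal G$ form a partition of $T_0$, and
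which covers each inner point of $K$ twice, once from each side. Finally, the
points of $\Pi^{-1}(a)$ are the zeros of a Blaschke product of modulus
$\exp(-g(\Pi,a))$.

Accordingly, let $\Theta_1$ and $\Theta_2$ be the Blaschke products belonging to
the points $a_j$ and $\overline{a_j}$, respectively, so that
\[
|\Theta_1|=e^{-G(\Pi)},\qquad|\Theta_2|=e^{-G(\overline\Pi)}.
\]
Put $f=R(\Pi)$. On $T_0$ we have $\bar f=R^*(\Pi)$, where
$R^*(z)=\overline{R(\bar z)}$. Since $|R|e^{-G}$ is bounded, the assumptions of
Proposition \ref{propriesz} are satisfied. Conjugation exchanges the two sides of
$K$, so $|\Theta_1'|$ and $|\Theta_2'|$ are $|\Pi'|$ times the two normal
derivatives in (\ref{defN}), in some order. Thus
\begin{equation}\label{lift}
N^*=N(\Pi)|\Pi'|,\qquad|f'|=|R'(\Pi)||\Pi'|\qquad\text{a.e. on }T_0.
\end{equation}

We integrate (\ref{jensen}) over $\F$. The nodes $\eta$ are spread over all of
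$T_0$, but we claim that for the $\mathcal G$-invariant function $U=\Phi(|f|)$
\begin{equation}\label{transport}
\int_\F\sum_{\eta\in Y(\zeta)}W(\zeta,\eta)U(\eta)\,|\Theta'(\zeta)||d\zeta|
=\int_\F U(\zeta)|\Theta'(\zeta)||d\zeta|.
\end{equation}
This is an instance of the mass transport principle (cf. \cite{BS}). To prove it,
define a measure $\mathfrak m$ on $T_0\times T_0$ by
\begin{align*}
\int H\,d\mathfrak m
&=\int_{T_0}\sum_{\eta\in Y(\zeta)}W(\zeta,\eta)H(\zeta,\eta)\,
|\Theta'(\zeta)||d\zeta|\\
&=\int_\T\ \sum_{\Theta(\zeta)=\alpha}\ \sum_{\Theta(\eta)=-\alpha}
W(\zeta,\eta)H(\zeta,\eta)\,|d\alpha|,\qquad H\ge0.
\end{align*}
The second form shows that $\mathfrak m$ is symmetric in $\zeta$ and $\eta$. If
$\tau\in\mathcal G$, then $|\Theta\circ\tau|=|\Theta|$ in the disk, so
$\Theta\circ\tau$ is a unimodular constant multiple of $\Theta$. Hence
$Y(\tau\zeta)=\tau Y(\zeta)$ and
$|\Theta'(\tau\zeta)||\tau'(\zeta)|=|\Theta'(\zeta)|$. In view of
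\[
|\tau\zeta-\tau\eta|^2=|\zeta-\eta|^2|\tau'(\zeta)||\tau'(\eta)|,
\]
we also have $W(\tau\zeta,\tau\eta)=W(\zeta,\eta)$. So $\mathfrak m$ is invariant
under $(\zeta,\eta)\mapsto(\tau\zeta,\tau\eta)$, and therefore
\[
\int_{\F\times T_0}U(\eta)\,d\mathfrak m
=\sum_{\tau}\int_{\F\times\tau\F}U(\eta)\,d\mathfrak m
=\sum_{\tau}\int_{\tau^{-1}\F\times\F}U(\eta)\,d\mathfrak m
=\int_{T_0\times\F}U(\eta)\,d\mathfrak m.
\]
By symmetry the last integral is $\int_{\F\times T_0}U(\zeta)\,d\mathfrak m$.
Since $\sum_\eta W=1$, this proves (\ref{transport}).

Now (\ref{jensen}) and (\ref{transport}) give
\[
\int_\F\Phi(|f'|/N^*)N^*|d\zeta|\le\int_\F\Phi(|f|)N^*|d\zeta|,
\]
and by (\ref{lift}) the two sides here are twice those of (\ref{exact}).

If $K=\T$, take $f=R$, $\F=T_0=\T$ and the trivial group. Let $\Theta_1$ have
zeros at the $a_j$ with $|a_j|<1$, and $\Theta_2$ at the points
$1/\overline{a_j}$ with $|a_j|>1$. Then $N^*=N$, and the same argument applies.
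\qed

\subsection{Proof of Corollary \ref{correal}}

The set $E_k=\{x\in\R:\operatorname{dist}(x,E)\le1/k\}$ is a finite union of
intervals. If all $a_j=\infty$, then on it $N=n\pi\omega_{E_k}$, so Theorem
\ref{thexact} gives
\[
(n\pi)^{-p}\int_{E}|P'|^p\omega_{E_k}^{1-p}dx\le\int|P|^pd\mu_{E_k}.
\]
The measure $\mu_E$ is the balayage of $\mu_{E_k}$ onto $E$, so it is at least as
large as the restriction of $\mu_{E_k}$ to $E$. Hence
$\omega_E\ge\omega_{E_k}>0$ almost everywhere on $E$. As $p\ge1$, we may replace
$\omega_{E_k}$ by $\omega_E$ on the left. Now let $k\to\infty$ and use that
$\mu_{E_k}\to\mu_E$ in the weak$^*$ topology. \qed

\section{Proof of the sharpness}\label{secsharp}

\subsection{The lower estimate in Theorem \ref{thlimit}}\label{seclower}

We carry a function from the model back to $K$, cut it off, and correct it to a
rational function by the familiar $\bar\partial$ method. We use H\"ormander's
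theorem \cite[Theorem 4.4.2]{Hor}: if $\varphi$ is subharmonic in $\mathbb C$,
then $\bar\partial U=V$ has a solution with
\begin{equation}\label{hor}
\int_{\mathbb C}|U|^2e^{-\varphi}(1+|z|^2)^{-2}
\le\int_{\mathbb C}|V|^2e^{-\varphi},
\end{equation}
provided the right-hand side is finite. The integrals are with respect to area.

Fix $\theta_0\in X$ and $0<\e<1/4$, and use the variables (\ref{scale}). If
$\theta_0$ is a fold, let $F\ne0$ be any even function in $\Sc_{1-\e}$. Otherwise
fix $0\ne F_0\in\Sc_1$ and let
\begin{equation}\label{wave}
F(\xi)=e^{\mp i(1-2\e)\xi}F_0(\e\xi),
\end{equation}
with the upper sign if $b_+=1$ and with the lower sign if not. In all cases, with
$y=\im\xi$,
\begin{equation}\label{room}
|F(\xi)|\le C\exp\bigl(b_+y^++b_-y^--\e|y|\bigr).
\end{equation}
Put
\[
\rho=n^{\delta/3},\qquad H(\xi)=F(\xi)\exp(-\rho^{-3/2}\xi^2).
\]
For $|\xi|,|x|\le3\rho$ the $O$ terms in (\ref{flat})--(\ref{Gexp}) tend to 0
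uniformly. Since $-\operatorname{Re}\xi^2=2y^2-|\xi|^2$, for large $n$ and
$\rho/2\le|\xi|\le3\rho$ we get from (\ref{room})
\begin{equation}\label{ring}
|H|e^{-G}\le C\exp\bigl(-\e|y|+6\rho^{-1/2}|y|-\sqrt\rho/4\bigr)
\le Ce^{-\sqrt\rho/4}.
\end{equation}
Call a quantity \emph{negligible} if it is $O(n^{-k})$ for every $k$.

Let $\chi=\psi(|\xi|/2\rho)$. Then $\chi H$, extended by 0, is a smooth function
of $z$. At a fold this is so because $H$ is even and $\chi=1$ near $A$. Let
$q(z)=\prod_{a_j\ne\infty}(z-a_j)$. The function $\varphi=2(G+\log|q|)$ is
subharmonic in $\mathbb C$, and it is $2n\log|z|+O(1)$ at infinity. Apply
(\ref{hor}) with $V=qH\bar\partial\chi$. The function $\bar\partial\chi$ is
bounded by a power of $n$ and vanishes outside the ring $\rho\le|\xi|\le2\rho$.
So the right-hand side of (\ref{hor}) is negligible by (\ref{ring}).

The function $P=q\chi H-U$ is entire, and $|P|^2|z|^{-2n-4}$ is integrable near
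infinity. Hence $P$ is a polynomial of degree at most $n$, and $R=P/q\in\Rn$.
Furthermore,
\begin{equation}\label{negl}
\int_{\mathbb C}|R-\chi H|^2e^{-2G}(1+|z|^2)^{-2}\quad\text{is negligible.}
\end{equation}

Let $\Delta$ be the disk of radius $n^{-2}$ about a point $z\in K$. In the local
coordinates its points are within $O(1/n)$ of the cut, so $G\le C$ on $\Delta$ by
Proposition \ref{propgreen}. If $\Delta$ misses the ring $\rho\le|\xi|\le2\rho$,
then $R-\chi H$ is analytic in $\Delta$. By (\ref{negl}) and Cauchy's estimates,
it is negligible at $z$ together with its derivative. If $\Delta$ meets the ring,
then (\ref{ring}) holds on $\Delta$, because $|\xi|$ changes there by $O(1)$. In
this case $H$, and hence by (\ref{negl}) also $R$, is negligible at $z$ together
with its derivative. Thus, up to uniformly negligible errors, $R$ and $R'$ agree
with $H$ and $dH/dz$ on the part of $K$ where $|\xi|\le\rho$, and they vanish on
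the rest of $K$. The errors remain negligible after division by $N$, since
$N\ge cn$.

On the part where $|\xi|\le\rho$ we have $\xi(x)=x+o(1)$. So
$H(\xi(x))-F(x)\to0$ and $H'(\xi(x))-F'(x)\to0$ for every $x$, and by (\ref{pw})
all these functions are $O((1+|x|)^{-k})$ for every $k$. Let $\gamma=\gamma_A$ if
$\theta_0=\theta_A$, and $\gamma=0$ otherwise. By (\ref{tri}), (\ref{defv}),
(\ref{rf}) and dominated convergence
\begin{align*}
\nu(\theta_0)^{1+\gamma}\int_K|R|^pw\,ds&=(c+o(1))\|F\|_{p,\gamma}^p,\\
\nu(\theta_0)^{1+\gamma}\int_K|R'/N|^pw\,ds&=(c+o(1))\|F'\|_{p,\gamma}^p,
\end{align*}
with the same $c>0$ in both lines.

For the functions (\ref{wave}) the ratio $\|F'\|_{p,0}/\|F\|_{p,0}$ tends to 1 as
$\e\to0$, for either sign. At a fold the supremum of
$\|F'\|_{p,\gamma}/\|F\|_{p,\gamma}$ over our $F$ is $(1-\e)\B(p,\gamma_A)$.
Hence the lower limit of the suprema in (\ref{limit}) is at least $B_*$. Together
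with Section \ref{secupper} this proves Theorem \ref{thlimit}. \qed

\subsection{Proof of Theorem \ref{thB}}

Apply the lower estimate just obtained to polynomials on $[-1,1]$ with the weight
$(1-x^2)^{(\gamma-1)/2}$. Here $N=n/\sqrt{1-x^2}$. Proposition \ref{propmax} then
shows that $\B(p,\gamma)$ is finite, and (\ref{gm}) shows that
$\B(2,\gamma)\le1$. The bound $\B(p,0)\le1$ is contained in case (I) of
(\ref{model}).

Now let $\gamma>0$. Put $b=2\gamma+4$ and $a=b/p$, where $p$ is so large that
$a\le1/12$. The normalized Bessel function
\[
f(x)=c_a\int_{-1}^1e^{ixy}(1-y^2)^{a-1}dy,\qquad f(0)=1,
\]
is even, bounded on $\R$ and of exponential type 1, and it satisfies
$f''+(2a/x)f'+f=0$. For $x\ge0$ write $f=\varrho\cos t$ and $f'=-\varrho\sin t$,
where $\varrho>0$, $\varrho(0)=1$ and $t(0)=0$. The differential equation becomes
\[
t'=1-\frac ax\sin2t,\qquad(\log\varrho)'=-\frac{2a}{x}\sin^2t.
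\]
We have $t'(0)=1/(1+2a)$, and as long as $|t|\le2x$ the first equation gives
$|t'-1|\le4a\le1/3$. Hence both of these inequalities hold for all $x$, and we
can use $t$ as the variable of integration:
\[
\|f'\|_{p,\gamma}^p=2\int_0^\infty|\sin t|^pQ_p(t)\,dt,\qquad
\|f\|_{p,\gamma}^p=2\int_0^\infty|\cos t|^pQ_p(t)\,dt,
\]
where $Q_p=\varrho^px^\gamma/t'$. Here
\[
\frac{d}{dt}\log\varrho^p=-\frac{2b\sin^2t}{xt'},
\]
and $t'\to1$, $x/t\to1$ uniformly as $p\to\infty$. So $Q_p$ converges, uniformly
on bounded intervals, to
\[
Q(t)=t^\gamma\exp\left(-2b\int_0^t\frac{\sin^2y}{y}\,dy\right).
\]
Also, $xt'\le2t$, which gives $Q_p(t)\le C(1+t)^{\gamma-b/2}=C(1+t)^{-2}$ with a
$C$ independent of $p$.

As $p\to\infty$, the functions $|\sin t|^p$ and $|\cos t|^p$, divided by their
common integral over a period, converge to sums of unit masses at their maximum
points. Since $Q(0)=0$, it follows that
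\[
\lim_{p\to\infty}\frac{\|f'\|_{p,\gamma}^p}{\|f\|_{p,\gamma}^p}
=\frac{\sum_{k\ge1}Q((k-\frac12)\pi)}{\sum_{k\ge1}Q(k\pi)}.
\]
This is larger than 1, because for every $k\ge1$
\[
\log\frac{Q((k-\frac12)\pi)}{Q(k\pi)}
=2b\int_{(k-1/2)\pi}^{k\pi}\frac{\sin^2y}{y}\,dy-\gamma\log\frac{2k}{2k-1}
\ge\frac{b}{2k}-\frac\gamma k>0.
\]
Thus $\|f'\|_{p,\gamma}>\|f\|_{p,\gamma}$ for all large $p$.

Finally, take an even $F_0\in\Sc_1$ with $F_0(0)=1$, apply case (II) of
(\ref{model}) to $f(x)F_0(\e x)\in\Sc_{1+\e}$, and let $\e\to0$. Dominated
convergence gives $\B(p,\gamma)\ge\|f'\|_{p,\gamma}/\|f\|_{p,\gamma}>1$. \qed

\subsection{Proof of Theorem \ref{thmain} and Corollary \ref{corpol}}

Under the assumptions of Theorem \ref{thmain} the limit in (\ref{limit}) is 1 by
Theorem \ref{thB}, and this is exactly the claim.

In the corollary all $a_j=\infty$, so (a) and (b) hold and $N=nM$. The function
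$2\pi\omega_K$ is the sum of the two normal derivatives of $g(\cdot,\infty)$. By
Proposition \ref{propgreen}, $\omega_K(z(\theta))|z'(\theta)|$ extends to a
positive continuous function on $X$. Hence $\omega_K$ is of the form (\ref{defw})
with all $\alpha_A=-1/2$, and (\ref{pol}) follows along with its sharpness.

If there are only curves, then $N=2\pi n\omega_K$, and (\ref{main}) with $w=1$
gives the upper estimate in (\ref{polcurve}). For the lower one use the
polynomials of Section \ref{seclower} with $z(\theta_0)$ at a maximum point of
$\omega_K$. They are negligible, together with their derivatives, outside the
shrinking set $|\xi|\le\rho$, and on that set
$N=(1+o(1))2\pi n\max_K\omega_K$. \qed

\end{document}
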